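\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}

\newenvironment{proof}{\noindent {\it Proof.}}{\hfill$\Box$\medskip}
\newenvironment{proof1}{\noindent {\it Proof }}{\hfill$\Box$\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bR}{{\bf R}}
\newcommand{\bN}{{\bf N}}
\newcommand{\bG}{{\bf G}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{\bf Small moving gap solitons radiate\\ in every periodic potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
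\maketitle

\begin{abstract}
Envelope equations predict that gap solitons of the Gross--Pitaevskii
equation can travel through a periodic potential. The known rigorous
constructions give traveling pulses with small oscillatory tails, and do not
decide whether the tails can vanish. For every non-constant bounded periodic
potential and every band edge, we prove that no localized traveling solitons
bifurcate from the Bloch waves in an explicit range of speeds, except
possibly at countably many speeds. The range contains all slow speeds and,
in the limit of small potentials, all speeds of coupled-mode theory. We
deduce that, for typical speeds, the moving gap solitons of the coupled-mode
system persist as localized solutions for at most finitely many frequencies
in a compact part of the gap. The potential is not assumed generic. The main
step is a proof, without numerics, that the relevant Stokes constants do not
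vanish. It transports a singularity in the Borel plane from a
zero-dispersion point to the given Bloch wave by analytic continuation in
two complex variables.
\end{abstract}

\section{Introduction}

A soliton of the nonlinear Schr\"odinger equation can be given any speed by
a Galilean transformation. This symmetry is lost in the Gross--Pitaevskii
equation
\begin{equation}
\label{GP} iE_t=-E_{xx}+V(x)E+\sigma|E|^2E,\qquad x\in\R,\quad \sigma=\pm1,
\end{equation}
which we consider under the following hypothesis.

\begin{assumption}
\label{ass} The potential $V$ is real, bounded, $2\pi$-periodic, and not
almost everywhere constant.
\end{assumption}

Stationary solitons of (\ref{GP}) exist in every finite spectral gap
\cite{Pankov}. Envelope equations predict moving ones as well, and the
prediction is correct on long finite time intervals \cite{BSTU,GWH,SU}.
Pelinovsky and Schneider \cite{PS} asked whether it holds exactly. They
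constructed traveling pulses with small oscillatory tails, and argued from
the infinite dimension of a center manifold that localized pulses should not
exist in general. A count of dimensions cannot settle the matter for a given
potential: it reads the same for $V=0$, where the tails vanish. The purpose
of this paper is to prove non-existence for each given potential.

\begin{definition}
A traveling solution with parameters $k,\omega\in\R$ and speed $c>0$ is a
distributional solution of (\ref{GP}) of the form
\begin{equation}
\label{ansatz} E(x,t)=e^{ikx-i\omega t}\psi(x,y),\qquad y=x-ct,
\end{equation}
where $\psi$ is continuous and $2\pi$-periodic in $x$. Its line is
$\ell=\{(k+\kappa,\omega+c\kappa):\kappa\in\R\}$.
\end{definition}

Moving the base point $(k,\omega)$ along $\ell$, or adding an integer to
$k$, does not change $|\psi|$.

Let $\Delta(\lambda)$ be the Hill discriminant of $-\partial_x^2+V$. Bloch
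waves correspond to the real points of the dispersion curve
$$
\cD=\{(k,\lambda)\in\C^2:\ d(k,\lambda)=0\},\qquad
d(k,\lambda)=2\cos2\pi k-\Delta(\lambda).
$$
Let $e=(k_e,\lambda_e)\in\cD$ be a band edge, that is, let $\lambda_e$ be a
boundary point of the spectrum. Near $e$ the curve is a graph
$\lambda=\lambda(k)$. The {\em branch} of $e$ consists of its points $q(c)$,
with wave numbers $k(c)$, determined by
$$
\lambda'(k(c))=c,\qquad k(0)=k_e,\qquad 0\le c<c_*(e).
$$
It ends at the first inflection point or closed gap. The tangent line at
$q=(k,\lambda)=q(c)$ meets $\cD$ at the zeros of
\begin{equation}
\label{dq} d_q(\kappa)=d(k+\kappa,\lambda+c\kappa).
\end{equation}
The non-zero real zeros are the {\em resonances}. They are the wave numbers
of the possible tails.

\begin{definition}
The number $c_\sharp(e)\le c_*(e)$ is the largest one such that, for
$0<c<c_\sharp(e)$,
\begin{equation}
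\label{T} |\kappa\lambda''|>2(c-v)\quad\mbox{for every resonance }\kappa
\mbox{ with }\kappa\lambda''<0 .
\end{equation}
Here $\lambda''=\lambda''(k(c))$, and $v$ is any slope of $\cD$ at the
resonant point.
\end{definition}

By Lemma \ref{lem-range}, $c_V=\inf_e c_\sharp(e)$ is positive, and
$c_\sharp=c_*$ at the bottom of the spectrum. The main result is the
following.

\begin{theorem}
\label{thm-main} Under Assumption \ref{ass} there is a countable set
$\mathcal C$ of speeds with the following property. Let $e$ be a band edge,
let $c_0\in(0,c_\sharp(e))\setminus\mathcal C$, and let $M>0$. Then there is
$\delta>0$ such that (\ref{GP}) has no non-zero traveling solution with
$|c-c_0|<\delta$, $|(k,\omega)-q(c_0)|<\delta$ and
\begin{equation}
\label{loc} |\psi(x,y)|\le M\alpha e^{-\alpha|y|}\quad\mbox{on }\R^2
\quad\mbox{for some }\alpha\in(0,\delta).
\end{equation}
If $c_0\in(0,c_V)\setminus\mathcal C$, this holds without any restriction on
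$(k,\omega)$.
\end{theorem}

The second result concerns the regime of \cite{PS}. Let $V=\epsilon W$,
where $W$ is real, bounded and $2\pi$-periodic with zero mean. Fix $n\ge1$
such that the Fourier coefficient $W_n$ of $e^{inx}$ is non-zero. After a
shift of $x$ we have $W_n>0$. Put $k=n/2$ and $\omega=n^2/4+\epsilon\Omega$.
The coupled-mode system
\begin{equation}
\label{cme}
\begin{aligned}
i(n-c)A_+'+\Omega A_+&=W_nA_-+\sigma(|A_+|^2+2|A_-|^2)A_+,\\
-i(n+c)A_-'+\Omega A_-&=W_nA_++\sigma(2|A_+|^2+|A_-|^2)A_-
\end{aligned}
\end{equation}
has an explicit soliton, centered at $Y=0$, for all $0<c<n$ and
$|\Omega|<\Omega_0=W_n\sqrt{n^2-c^2}/n$ \cite{AW,PS}. Write
$\psi_0(x,Y)=A_+(Y)+A_-(Y)e^{-inx}$.

\begin{theorem}
\label{thm-cme} Let $\gamma>0$, and let $I\subset(0,n)$ be a compact set of
irrational speeds with $(n^2+c^2)/(2c)\notin\Z$. There are
$\epsilon_0,\eta>0$ such that the following holds for each
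$\epsilon\in(0,\epsilon_0)$ and all but countably many $c\in I$. There are
only finitely many $\Omega$ with $|\Omega|\le\Omega_0-\gamma$ for which
(\ref{GP}) has a traveling solution satisfying
\begin{equation}
\label{close} |\psi(x,y)-\epsilon^{1/2}\psi_0(x,\epsilon y)|\le
\eta\,\epsilon^{1/2}e^{-\gamma\epsilon|y|}\quad\mbox{on }\R^2 .
\end{equation}
\end{theorem}

\begin{remark}
{\rm (a) Bound (\ref{loc}) is the scaling of an envelope soliton. No
symmetry or profile is prescribed. For constant $V$ and $\sigma=-1$, the
solitons $|\psi|=\sqrt2\alpha\sech\alpha y$ satisfy it at every speed.
Theorem \ref{thm-main} shows that no other periodic potential has this
property.

\noindent (b) The set $I$ can have almost full measure in $(0,n)$. Thus the
two-parameter family of coupled-mode solitons does not persist, whatever the
shape of $W$.

\noindent (c) We do not exclude embedded solitons at exceptional parameter
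values, or pulses with bumps so far apart that (\ref{loc}) fails.}
\end{remark}

Three lines of earlier work are relevant. The first constructs pulses with
tails by spatial dynamics: see \cite{PS} for the coupled-mode regime,
\cite[Section 5.6]{Book} for the regime of Theorem \ref{thm-main}, and
\cite{DPS,LPS} for wave equations and periodic graphs. These results bound
the tails from above.

The second is formal exponential asymptotics. Akylas and Yang \cite{AY}
showed that tails are governed by the poles of a Volterra equation for the
Fourier transform. The method was applied to stationary gap solitons in
\cite{HAY}. Related computations treat zero-dispersion points \cite{WCL} and
moving lattice solitons \cite{OB}. In these problems the residues, or Stokes
constants, are usually evaluated numerically, and they can vanish at
isolated speeds \cite{OB}. We take the Volterra equation from this
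literature and justify it for (\ref{GP}).

The third concerns Klein--Gordon breathers. Following Segur and Kruskal
\cite{SK}, Gomide, Guardia, Seara and Zeng \cite{GGSZ} proved that small
single-bump breathers do not exist if a Stokes constant is non-zero, and
that this condition is generic. Theirs is the closest rigorous analogue of
Theorem \ref{thm-main} that we know. Here the corresponding condition is
proved for every potential, with the speed as the only parameter.

Section 2 formulates the problem in the wavenumber domain. Section 3
introduces the inner Volterra equation. Section 4 proves that its solution
has a real singularity. Section 5 shows that localized solutions are
incompatible with such a singularity, which gives Theorem \ref{thm-main}.
Section 6 proves Theorem \ref{thm-cme}, and Section 7 lists what remains
open.

\section{Formulation in the wavenumber domain}

Let $X$ be the algebra of continuous $2\pi$-periodic functions with the
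supremum norm, and let $L(k)=-(\partial_x+ik)^2+V$. Let $s(x,x')$ solve
$-s_{xx}+Vs=\lambda s$ with $s=0$ and $s_x=1$ at $x=x'$. Then
$(\lambda-L(k))^{-1}=\mathcal G(k,\lambda)/d(k,\lambda)$, where
\begin{equation}
\label{green} (\mathcal Gv)(x)=\int_{x-2\pi}^xe^{-ik(x-x')}
\left[e^{2\pi ik}s(x,x')+s(x'+2\pi,x)\right]v(x')\,dx'.
\end{equation}
Resolvents are measured as operators from $L^2(0,2\pi)$ to $X$. We use four
classical facts \cite{Borg,JM,Kato,MW}.

\begin{itemize}
\item[(F1)] Both $s(x,x')$, for $|x-x'|\le2\pi$, and
$\Delta(\lambda)-2\cos2\pi\sqrt\lambda$ are
$O(\langle\lambda\rangle^{-1/2}e^{2\pi|\im\sqrt\lambda|})$.

\item[(F2)] Near a real point, $\cD$ is one real-analytic graph
$\lambda=\lambda_j(k)$, with $\Delta'\ne0$, or two graphs with opposite
non-zero slopes at a closed gap. There the resolvent is
$\sum_jP_j(k)/(\lambda-\lambda_j(k))$ plus a holomorphic term, with
holomorphic rank-one projections $P_j$. One has
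$|\lambda_j'|\le2(\lambda_j-\inf V)^{1/2}$, and $\lambda'=0\ne\lambda''$ at
band edges.

\item[(F3)] A non-constant potential has an open finite gap.

\item[(F4)] The quasimomentum ${\sf k}(\lambda)$, defined by
$d({\sf k},\lambda)=0$, maps the upper half-plane holomorphically into
itself. It is continuous up to $\R$ and real exactly on the spectrum. Also
$\im{\sf k}\le C+|\lambda|^{1/2}$.
\end{itemize}

By (F4), ${\sf k}'''(\lambda)=\frac6\pi\int\im{\sf k}(t)(t-\lambda)^{-4}dt>0$
in the interior of the spectrum. This gives a known description of the group
velocity $1/{\sf k}'$ (cf.\ \cite{Kor}). On a bounded component of the
spectrum it increases from zero at both edges to a single maximum, where
$\lambda''=0\ne\lambda'''$. On an unbounded component it is increasing.

\begin{lemma}
\label{lem-range} (i) $c_\sharp(e)>0$ for every edge, and $c_\sharp=c_*$ for
the lowest one.

\noindent (ii) $c_V>0$, and every real point of $\cD$ with slope in
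$(0,c_V)$ lies on a branch.

\noindent (iii) If $V=\epsilon W$, $W_n\ne0$ and $\bar c<n$, then
$c_\sharp>\bar c$ at both edges of the $n$-th gap for small $\epsilon$.
\end{lemma}

\begin{proof}
(i) Let $\lambda''>0$, the other case being symmetric, and measure wave
numbers from $k_e$. Suppose a resonance $\kappa<0$ has frequency
$\Lambda=\lambda+c\kappa\ge\lambda_e$. Then $\Lambda=\lambda(k')$ with
$0\le k'<k<1/2$. Strict convexity gives $k'<k+\kappa<k$, which contradicts
$k+\kappa\equiv\pm k'$ modulo $1$. So $\Lambda$ lies across the gap, and at
the lowest edge there is no such resonance. At other edges
$c|\kappa|=|\Lambda-\lambda|$ is at least the width of the gap, and
$|v|\le Cc|\kappa|$ by (F2). Thus (\ref{T}) holds for small $c$.

(ii) Differentiation of $\Delta(\lambda(k))=2\cos2\pi k$ gives
\begin{equation}
\label{dd} c\Delta'(\lambda)=-4\pi\sin2\pi k,\qquad
d_q''(0)=\Delta'(\lambda)\lambda''.
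\end{equation}
Take real points $q$ with bounded slopes and $\lambda\to\infty$. By (F1),
$\Delta'=-2\pi\lambda^{-1/2}\sin2\pi\sqrt\lambda+O(\lambda^{-1})$. Hence
$\sin2\pi k\to0$, then $\sin2\pi\sqrt\lambda\to0$, and
$\Delta'=o(\lambda^{-1/2})$. Up to sign, $d_q$ tends locally uniformly to
$2(\cos2\pi\kappa-1)$. So $q$ is eventually neither an inflection point nor
a closed gap, its resonances satisfy $|\kappa|\ge1/2$, and
$|\lambda''|\lambda^{-1/2}\to\infty$. Since
$|v|\le C(\lambda+|\kappa|)^{1/2}$, (\ref{T}) holds. Thus
$c_\sharp(e)\to\infty$ as $\lambda_e\to\infty$, and $c_V>0$. The second
claim follows from the shape of the group velocity.

(iii) Near $(n/2,n^2/4)$, the points with slope in $[0,\bar c]$ converge to
that point as $\epsilon\to0$, because the free slopes there are close to
$\pm n$. At such points $\Delta'\to0$, and $d_q$ approaches
$2\cos(\pi n+2\pi\kappa)-2\cos2\pi\sqrt{n^2/4+c\kappa}$. The second
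derivative of this function at $0$ is $\pm8\pi^2(1-c^2/n^2)\ne0$. So
$|\lambda''|\to\infty$ while the resonances stay away from $0$, and we
conclude as in (ii).
\end{proof}

Let a traveling solution satisfy the bound in (\ref{loc}), and write
$\psi(\cdot,y)=\int u(\kappa)e^{i\kappa y}d\kappa$. The $X$-valued function
$u$ is holomorphic for $|\im\kappa|<\alpha$. The transform of $\bar\psi$ is
$u^\sharp(\kappa)=\overline{u(-\bar\kappa)}$. Equation (\ref{GP}) becomes
\begin{equation}
\label{outer} u=RN(u),\qquad N(u)=u*u*u^\sharp,\qquad
R(\kappa)=\sigma\left(\omega+c\kappa-L(k+\kappa)\right)^{-1}.
\end{equation}
Together with its conjugate, we write this as $U=\bR\bN(U)$, where
$U=(u,u^\sharp)$ and $\bR=\diag(R,R^\sharp)$. Localization means that the
poles of $\bR$ in the strip are canceled by $\bN(U)$. We use this through
the maximum principle. For $0<r\le\alpha/4$ and real $\kappa$, put
$$
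m(\kappa)=\max_{|z-\kappa|\le r}\|U(z)\|,\qquad
\rho(\kappa)=\inf_{2r\le r'\le5r/2}\ \sup_{|z-\kappa|=r'}\|\bR(z)\| .
$$
The function $m$ is even. A complex shift of a convolution can be shared
among its factors. So $\|\bN(U)(z)\|\le(m*m*m)(\kappa)$ for
$|z-\kappa|\le3r$, and
\begin{equation}
\label{basic} m\le C\rho\,(m*m*m).
\end{equation}

\begin{lemma}
\label{lem-rho} Let $r\to0$, and let $(k,\omega,c)$ converge to the
parameters of a line $\ell_0$ of positive slope. Suppose $\ell_0$ is not
tangent to $\cD$ at an inflection point or a closed gap. Then
\begin{equation}
\label{rho} \|\rho\|_{L^p}\le C_p\,r^{1/p-2},\qquad 2<p\le\infty .
\end{equation}
Moreover $r^2\rho\to0$ uniformly outside any neighborhood of the points
$\pm\kappa$, where $\kappa$ runs over the tangencies of $\ell_0$.
\end{lemma}

\begin{proof}
Consider $d$ along the line, in a fixed narrow strip. Let $D(\kappa)$ be the
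minimum of $1$ and the distance to its zeros. As $\re\kappa\to+\infty$,
translates of $d$ converge along subsequences to functions
$2\cos(2\pi\kappa+C_1)-C_2$, whose zeros have order at most two. Hence there
are boundedly many zeros per unit length, and $|d|\ge D^2/C$. As
$\re\kappa\to-\infty$ we have $|d|\ge\frac12e^{2\pi|\im\sqrt\lambda|}$. On
bounded sets, (F2) gives $\|R\|\le CD^{-2}$, and $\|R\|\le CD^{-1}$ away
from the tangencies. Altogether
$\|R\|\le C\langle\kappa\rangle^{-1/2}D^{-2}$. One of the circles in the
definition of $\rho$ stays at distance $r/C$ from all poles. Both claims
follow.
\end{proof}

\begin{lemma}
\label{lem-L1} If $r$ is comparable to $\alpha$ and (\ref{rho}) holds, then
$\|m\|_{L^\infty}\le C$ and $\|m\|_{L^1}\le Cr$.
\end{lemma}

\begin{proof}
The first bound is immediate from (\ref{loc}). By Plancherel's theorem and
the mean value inequality, the function
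$\kappa\mapsto\max_{|z-\kappa|\le3r}\|\bN(U)(z)\|_{L^2_x}$ has $L^2$ norm
$O(r^{5/2})$. The maximum principle and H\"older's inequality give
$\|m\|_{L^{9/8}}\le C\|\rho\|_{L^{18/7}}r^{5/2}\le Cr^{8/9}$. By
(\ref{basic}) and Young's inequality,
$\|m\|_{L^1}\le C\|\rho\|_{L^3}\|m\|_{L^{9/8}}^3\le Cr$.
\end{proof}

\section{The inner equation}

We need complex Bloch waves as well as real ones. If $q=(k,\lambda)\in\cD$
and $\Delta'(\lambda)\ne0$, then $\lambda$ is a simple eigenvalue of $L(k)$
and of its transpose $L(-k)$. Let $p$ and $\tilde p$ be the eigenfunctions.
Near $q$ the curve is a graph $\lambda(k)$, with slope $c=\lambda'(k)$. We
call $q$ a {\em carrier} if, in addition, $\lambda''\ne0$ and
$\int p^2\tilde p^2\ne0$. Integrals without limits of functions of $x$ are
over one period. All points of a branch are carriers, since there
$\tilde p=\bar p$.

Let $(f\star g)(\kappa)=\int_0^\kappa f(s)g(\kappa-s)ds$. The {\em inner
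equation} for $F=(f,g)$ is
\begin{equation}
\label{inner} F=\bR_q\bN_\star(F),\qquad
\bN_\star(F)=(f\star f\star g,\ g\star g\star f),
\end{equation}
where
$$
\bR_q(\kappa)=\sigma\diag\left((\lambda+c\kappa-L(k+\kappa))^{-1},\
(\lambda-c\kappa-L(-k+\kappa))^{-1}\right).
$$
The second entry is the transpose of the first at $-\kappa$. The poles lie
at the zeros of $d_q(\pm\kappa)$. Near the origin
$\bR_q=\kappa^{-2}(G_0+\kappa G_1+\cdots)$. Choose multiples $f_0$ of $p$
and $g_0$ of $\tilde p$ with $\sigma\int f_0^2g_0^2=-\lambda''\int f_0g_0\ne0$.
Then
\begin{equation}
\label{G0} G_0(v,\tilde v)=\frac2{\int f_0^2g_0^2}
\left(f_0\int g_0v,\ g_0\int f_0\tilde v\right).
\end{equation}
Put $F_0=(f_0,g_0)$, $B(f,g)=(f^2g,g^2f)$ and $\mathcal A=G_0B'(F_0)$.

\begin{lemma}
\label{lem-local} There is $F_1\in X^2$ such that
\begin{equation}
\label{F01} F_0=\tfrac12G_0B(F_0),\qquad
F_1=\tfrac12G_1B(F_0)+\tfrac16\mathcal AF_1 .
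\end{equation}
For small $\kappa>0$, equation (\ref{inner}) has exactly one solution with
\begin{equation}
\label{germ} F(\kappa)=F_0+\kappa F_1+O(\kappa^2).
\end{equation}
This solution $F_q$ is holomorphic in $(q,\kappa)$ near $\kappa=0$, locally
in $q$.
\end{lemma}

\begin{proof}
The first identity follows from (\ref{G0}). The operator $\mathcal A$ has
rank two. On the pairs $(\chi_1f_0,\chi_2g_0)$ it acts by
$(\chi_1,\chi_2)\mapsto(4\chi_1+2\chi_2,2\chi_1+4\chi_2)$, with eigenvalues
$6$ and $2$. The functional
$l(v,\tilde v)=\int(f_0g_0^2v+f_0^2g_0\tilde v)$ satisfies
$l\circ\mathcal A=6l$. The second entry of $G_1$ is minus the transpose of
the first, so $l(G_1B(F_0))=0$. Hence $F_1$ exists, and we fix it by
$l(F_1)=0$.

Substitute $F=F_0+\kappa F_1+\kappa^2H$. Since $1\star1\star1=\kappa^2/2$
and $\kappa\star1\star1=\kappa^3/6$, the first two orders cancel by
(\ref{F01}). What remains is
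$$
H-\mathcal A\mathcal TH=H_0+\kappa Q(H),\qquad
\mathcal TH(\kappa)=\int_0^1(1-t)t^2H(t\kappa)\,dt ,
$$
where $H_0$ is constant and $Q$ is a bounded polynomial map in the supremum
norm. As $\|\mathcal T\|=1/12$, we have
$\|(\mathcal A\mathcal T)^j\|\le C2^{-j}$. The contraction principle applies
both to holomorphic functions on a small disc and to bounded functions on a
small interval.
\end{proof}

Let $\Sigma$ be the open set of pairs $(q,\kappa)$ such that $F$ extends
holomorphically, in both variables, to a neighborhood of
$\{q\}\times[0,\kappa]$. Its fibers $\Sigma_q$ are star-shaped. They are
unaffected by the choice of $F_0$, by $F\mapsto e^{s\kappa}F$, and by
$k\mapsto k+1$ or $k\mapsto-k$. A scalar factor in $\bR_q$ can be absorbed
in $g$, so it does not affect them either. The pair $(g^\sharp,f^\sharp)$
solves the inner equation for $\bar q$. Thus $\Sigma$ is invariant under
$(q,\kappa)\mapsto(\bar q,-\bar\kappa)$. For real $q$ with
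$\sigma\lambda''<0$ we take $g_0=\bar f_0$, and then $g=f^\sharp$.

Away from the origin the inner equation is linear. Suppose
$[0,\bar\kappa)\subset\Sigma_{\bar q}$, and let $\kappa_b$ be the point of
this segment at a small distance $\delta$ from $\bar\kappa$. For
$|\kappa-\bar\kappa|<3\delta$ and $q$ close enough to $\bar q$, equation
(\ref{inner}) reads
\begin{equation}
\label{linear} F=\bR_q\,\mathcal M[F],\qquad \mathcal M[F](\kappa)=
\mathcal M_0(\kappa)+\int_{\kappa_b}^\kappa\mathcal K(\kappa-s)F(s)\,ds .
\end{equation}
Here $\mathcal M_0$ and $\mathcal K$ are holomorphic in all variables,
$\mathcal K(0)=0$, and $\mathcal K$ does not depend on $\delta$. Indeed, at
most one of the three variables of the convolution lies beyond
$\frac23\bar\kappa$. The part where none does is holomorphic near
$\bar\kappa$. The rest is
$\int_{2\bar\kappa/3}^\kappa\mathcal K(\kappa-s)F(s)ds$, with $\mathcal K$
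made of $f\star f$, $f\star g$ and $g\star g$. We include the part up to
$\kappa_b$ in $\mathcal M_0$. Being a linear Volterra equation,
(\ref{linear}) continues $F$ along every path that avoids the poles,
holomorphically in $q$.

We call $(\bar q,\bar\kappa)$ a {\em simple pole} if, near this point,
$\bR_q-\mathcal P(q)/(\kappa-\kappa(q))$ is holomorphic for some holomorphic
$\mathcal P(q)$ and $\kappa(q)$ with $\kappa(\bar q)=\bar\kappa$.

\begin{lemma}
\label{lem-stokes} Let $\bar\kappa$ be the first point of a ray outside
$\Sigma_{\bar q}$. Then $\bR$ is not holomorphic at $(\bar q,\bar\kappa)$.
If this point is a simple pole, then $F_q$ is unbounded on $[0,\kappa(q))$
for all $q\ne\bar q$ close to $\bar q$.
\end{lemma}

\begin{proof}
The first claim follows from (\ref{linear}). For the second, subtract the
polar part:
\begin{equation}
\label{modified} \tilde F=\bR_q\mathcal M[\tilde F]
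-\frac{\Theta}{\kappa-\kappa(q)},\qquad
\Theta=\mathcal P(q)\,\mathcal M[\tilde F](\kappa(q)).
\end{equation}
The right side is bounded by the $C^1$ norm of $\mathcal M[\tilde F]$. Since
$\mathcal K(0)=0$, its linear part has norm $O(\delta)$ in the supremum
norm. So (\ref{modified}) has a unique bounded holomorphic solution on
$|\kappa-\bar\kappa|<2\delta$. This is also the unique bounded solution on
$[\kappa_b,\kappa(q))$. The {\em Stokes constant} $\Theta(q)$ is
holomorphic.

If $\Theta\equiv0$, then $\tilde F$ continues $F$ and
$\bar\kappa\in\Sigma_{\bar q}$, contrary to hypothesis. Hence
$\Theta(q)\ne0$ for $q\ne\bar q$ near $\bar q$. If $F_q$ stayed bounded up
to $\kappa(q)$, then $\mathcal P\mathcal M[F_q]$ would vanish there. Then
$F_q$ would solve (\ref{modified}), giving $\Theta(q)=0$.
\end{proof}

A carrier is {\em regular} if all non-zero zeros of $d_q$ are simple and all
non-zero poles of $\bR_q$ are simple poles in the above sense.

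\begin{lemma}
\label{lem-regular} All but countably many carriers are regular.
\end{lemma}

\begin{proof}
The set $\{d_q(\kappa)d_q(-\kappa)=0,\ \kappa\ne0\}$ is an analytic curve
without vertical components, and it has countably many singular points. It
remains to exclude a curve of multiple zeros of $d_q$. Use $k$ as the
coordinate of $q$, and put $\Lambda=\lambda+c\kappa$. On such a curve both
partial derivatives of $d_q$ vanish, so
$0=(\partial_\kappa-\partial_k)d_q=\Delta'(\Lambda)\lambda''\kappa$. Then
$\Lambda$ is constant, and hence so is $k+\kappa$. But in that case
$d\Lambda/dk=\lambda''\kappa\ne0$.
\end{proof}

\begin{definition}
A real carrier is radiationless if (\ref{inner}) has a solution on
$(0,\infty)$, with the poles removed, that satisfies (\ref{germ}) and is
bounded on bounded sets.
\end{definition}

\section{Non-vanishing of the Stokes constants}

We find a singularity of $F_q$ near an inflection point, move it through
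complex carriers to an arbitrary band edge, and then follow it along the
branch. Let $\rad(q)\in(0,\infty]$ be the radius of the largest open disc
about $0$ in $\Sigma_q$. This function is lower semicontinuous.

\begin{lemma}
\label{lem-infl} The radius $\rad(q)$ is finite for almost every carrier.
\end{lemma}

\begin{proof}
By (F3) the spectrum has a bounded component. So there is a real $k_*$ with
$\lambda''(k_*)=0\ne\lambda'''(k_*)$. Put $k=k_*+t$ and $\kappa=-3t\xi$.
Then
$$
\lambda+c\kappa-\lambda(k+\kappa)
=-\tfrac92\lambda'''(k_*)\,t^3\xi^2\,(1-\xi+O(t)).
$$
The kernels $t^3\bR_q(-3t\xi)$ therefore form a holomorphic family for small
$t$, including $t=0$. They have simple poles near $\xi=\pm1$. If $k_*$ is a
closed gap, there are also simple poles near $\pm1/3$, with residues
$O(t^2)$. Lemmas \ref{lem-local} and \ref{lem-stokes} apply to this family,
since they use only the form (\ref{G0}) and the transposition symmetry.

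At $t=0$ the components of $F$ are scalar functions $\phi(\xi)$ and
$\chi(\xi)$ times fixed eigenfunctions, and
$$
\xi^2(1-\xi)\phi=2\,\phi\star\phi\star\chi,\qquad
\xi^2(1+\xi)\chi=2\,\chi\star\chi\star\phi,\qquad \phi(0)=\chi(0)=1 .
$$
These functions are real. They remain positive on $[0,1)$, because the right
sides would be positive at a first zero. Hence $\phi\to\infty$ as
$\xi\uparrow1$. So the positive axis leaves $\Sigma$ at some $\xi\le1$. By
Lemma \ref{lem-stokes}, $\rad(q)<\infty$ for small $t\ne0$.

By Hartogs' theorem on the radius of convergence \cite{Shabat}, $-\log\rad$
is subharmonic or identically $-\infty$ on each connected set of carriers.
Up to the symmetries of $k$, the carriers with $\Delta\ne\pm2$ are
parametrized by $\lambda$ in the complement of a closed countable subset of
$\C$. Here we use that $\lambda''$ and $\int p^2\tilde p^2$ do not vanish
identically on a band. This complement is connected, and the lemma follows.
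\end{proof}

Fix a band edge $e$. The carrier $q(c)$ is also defined for small complex
$c$. For real $c$, put
$$
\kappa_*(c)=\sup\{K>0:\ K\in\Sigma_{q(c)}\}.
$$
This function is lower semicontinuous and even.

\begin{lemma}
\label{lem-edge} $\kappa_*(0)<\infty$.
\end{lemma}

\begin{proof}
By Lemmas \ref{lem-regular} and \ref{lem-infl} there is a short segment
$c=te^{i\theta}$, $0<t\le t_1$, with $\theta$ close to $\pi/2$, that
consists of regular carriers and has $\rad<\infty$ at $t_1$. Near a regular
carrier of finite radius, $\rad(q)=\min_j|\kappa_j(q)|$, where $\kappa_j$
are the poles through the singular points on the circle of convergence. The
upper bound is Lemma \ref{lem-stokes}, and the lower bound follows from
(\ref{linear}).

We estimate how fast a zero $\kappa$ of $d_{q(c)}$ moves along the segment
when $|\kappa|\ge T$, with $T$ large. Put $\Lambda=\lambda+c\kappa$. By
(F4), $|\im\kappa|\le C+|\Lambda|^{1/2}\le|\kappa|/10$. Since
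$\Lambda-\lambda_e=c\kappa+O(c^2)$, it follows that
$$
|\im\Lambda|\ge\tfrac12|\Lambda-\lambda_e|\ge\tfrac14|c\kappa| .
$$
In this sector $|{\sf k}'(\Lambda)|\le C|\Lambda-\lambda_e|^{-1/2}$. Near
$\lambda_e$ this is the square-root behavior at an edge. Elsewhere it
follows from the Schwarz--Pick inequality
$|{\sf k}'|\le|\im{\sf k}|/|\im\Lambda|$. Differentiating
${\sf k}(\Lambda)=k+\kappa$, on the appropriate branch of ${\sf k}$, gives
$$
(1-c\,{\sf k}')\frac{d(k+\kappa)}{dc}={\sf k}'\kappa,\qquad\mbox{so that}
\qquad\left|\frac{d\kappa}{dc}\right|\le C\left|\frac\kappa c\right|^{1/2}.
$$
Thus $|d\sqrt{\rad}/dt|\le Ct^{-1/2}$ wherever $T<\rad<\infty$. This bound
is integrable at $t=0$. Together with lower semicontinuity, it shows that
$\rad$ is bounded on the segment and that $\rad(e)<\infty$.

At the edge, $d_e(\kappa)=\pm2(\cos2\pi\kappa-1)$ has only real zeros. By
Lemma \ref{lem-stokes}, a singular point on the circle of convergence is
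real. By symmetry there is a positive one.
\end{proof}

\begin{lemma}
\label{lem-branch} $\kappa_*(c)<\infty$ for $0\le c<c_\sharp(e)$.
\end{lemma}

\begin{proof}
Suppose $\kappa_*(c_1)=\infty$ for some $c_1<c_\sharp$. The function
$\Psi(c)=\kappa_*(c)+|k(c)-k_e|$ is lower semicontinuous and finite at $0$.
It attains its minimum over $[0,c_1]$ at some $\bar c<c_1$. Put
$\bar\kappa=\kappa_*(\bar c)$. We claim that there are holomorphic
coordinates $(c,\zeta)$ near $(\bar c,\bar\kappa)$, with $\zeta=0$ at this
point, such that:
\begin{itemize}
\item[(a)] the real points with $\zeta<0$ belong to $\Sigma$;
\item[(b)] the poles lie on finitely many graphs $c=C_j(\zeta)$, where
$C_j(0)=\bar c$ and $C_j$ is holomorphic and real on the real axis.
\end{itemize}
By (F2), the poles lie on curves
$\Phi=\lambda_j(k+\tilde\kappa)-\lambda-c\tilde\kappa=0$ with
$\tilde\kappa=\pm\kappa$. For (b) it suffices that
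$$
\partial_c\Phi=(v-c)\,\partial_c(k+\tilde\kappa)-\tilde\kappa\ne0,
\qquad v=\lambda_j',
$$
where the derivatives are taken at fixed $\zeta$.

If $\bar c>0$, take
$\zeta=\kappa+{\rm sign}(\lambda'')(k(c)-k_e)-\Psi(\bar c)$. Then (a)
expresses minimality. If $\tilde\kappa\lambda''>0$, then
$\partial_c\Phi=-\tilde\kappa$. Otherwise
$\lambda''\partial_c\Phi=|\kappa\lambda''|-2(c-v)$, which is positive by
(\ref{T}). This proves (b).

If $\bar c=0$, take $\zeta=\kappa-\bar\kappa$. Now $v=c=0$, so (b) holds,
with $C_j(\zeta)=O(\zeta^2)$. Minimality and evenness give
$\kappa_*(c)\ge\bar\kappa-C|c|$ for small real $c$. If
$\kappa_*(c)<\bar\kappa$, this point would be a pole with
$0<|\zeta|\le C|c|\le C\zeta^2$, which is impossible. This proves (a).

Now use (\ref{linear}) for $c$ in a small closed complex disc
$|c-\bar c|\le\delta_1$. Continue $F$ along the real segment
$-\delta\le\zeta<0$. For non-real $c$ there are no poles on it, by (b). For
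real $c$ it lies in $\Sigma$, by (a). So $F$ is holomorphic near
$\{|c-\bar c|\le\delta_1\}\times[-\delta,0)$. For small $\delta_2$ the set
$$
\{\delta_1/2\le|c-\bar c|\le\delta_1\}\times\{|\zeta|\le\delta_2\}
$$
contains no poles, so (\ref{linear}) extends $F$ to it as well. By Hartogs'
extension theorem, $F$ extends to
$\{|c-\bar c|<\delta_1,\ |\zeta|<\delta_2\}$. Hence
$\bar\kappa\in\Sigma_{q(\bar c)}$, a contradiction.
\end{proof}

\begin{theorem}
\label{thm-stokes} For every band edge $e$, the carrier $q(c)$ is
radiationless for at most countably many $c\in(0,c_\sharp(e))$.
\end{theorem}

\begin{proof}
Let $q(\bar c)$ be regular. By Lemmas \ref{lem-branch} and
\ref{lem-stokes}, for all real $c\ne\bar c$ near $\bar c$ the solution
$F_{q(c)}$ becomes unbounded near $\kappa_*(\bar c)$. The non-zero poles
before that point are simple. Bounded solutions of (\ref{inner}) continue
uniquely through a simple pole $\kappa_j$. Indeed, a difference $H$ that
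vanishes up to $\kappa_j$ satisfies
$$
\|H(\kappa)\|\le\frac C{\kappa-\kappa_j}
\int_{\kappa_j}^\kappa(\kappa-s)\|H(s)\|\,ds .
$$
So these $q(c)$ are not radiationless. The regular radiationless carriers
are thus isolated, and Lemma \ref{lem-regular} completes the proof.
\end{proof}

\section{Localized solutions of small amplitude}

Let $\mathcal C$ consist of the slopes of $\cD$ at real inflection points,
at closed gaps, at real carriers that are not regular, and at the
radiationless carriers of Theorem \ref{thm-stokes}, together with the slopes
of lines tangent to $\cD$ at two real points. The last set is countable too.
Indeed, the intercept $\lambda-ck$ of a tangent line has derivative $-k$
with respect to $c$, so two local families of tangents coincide only at
isolated slopes. Thus $\mathcal C$ is countable.

In this section we consider a sequence of non-zero traveling solutions that
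satisfy the bound in (\ref{loc}) with fixed $M$ and $\alpha\to0$. We assume
that their parameters converge to those of a line $\ell_0$ of slope
$c_0\in(0,\infty)\setminus\mathcal C$. The index is suppressed, constants
are uniform along the sequence, and statements refer to its sufficiently
late members. We take $r=\alpha/4$.

For $a>0$ let $S(y)=a\sech ay$ and $\tau=\pi/(2a)$. Then
\begin{equation}
\label{sech} \hat S=\tfrac12\sech\tau\kappa,\qquad
\hat S*\hat S=\frac\kappa{2\sinh\tau\kappa},\qquad
\hat S*\hat S*\hat S=\tfrac12(\kappa^2+a^2)\hat S .
\end{equation}

\begin{lemma}
\label{lem-conc} The line $\ell_0$ is tangent to $\cD$ at a regular carrier
$q_0$ with $\sigma\lambda''<0$. Let $G_j,F_j$ belong to the carrier near
$q_0$ with slope $c$. After passing to a subsequence, moving the base
points, translating $y$ and rotating the phase, the following holds for some
$a\in[3r,Cr]$. On a fixed disc about $0$,
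\begin{equation}
\label{Rloc} \bR=\frac{\bG(\kappa)}{\kappa^2+a^2},\qquad
\bG(\kappa)=G_0+\kappa G_1+O(a^2+|\kappa|^2),
\end{equation}
with $\bG$ holomorphic. The remainder
$h=(h_1,h_1^\sharp)=U-\hat S(F_0+\kappa F_1)$ and its maximal function
$\mu(\kappa)=\max_{|z-\kappa|\le r}\|h(z)\|$ satisfy
\begin{equation}
\label{small} \|\mu\|_{L^\infty}+a^{-1}\|\mu\|_{L^1}\to0,\qquad
\im\int h_1(\kappa)|f_0|^2\bar f_0=0\quad\mbox{for }\kappa=0,a .
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{basic}), $\|m\|_{L^1}\le C\|\rho\|_{L^\infty}\|m\|_{L^1}^3$. With
Lemmas \ref{lem-rho} and \ref{lem-L1} this gives $\|m\|_{L^1}\ge r/C$ and
$\|\rho\|_{L^\infty}\ge r^{-2}/C$. So $\ell_0$ has a tangency $q_0$. Since
$c_0\notin\mathcal C$, it is unique and is a regular carrier.

By the Weierstrass preparation theorem we can choose the base point so that
$\bR=\bG/(\kappa^2+b)$ near $0$, with $b$ real. The distance from $\ell$ to
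the parallel tangent is comparable to $|b|$. Analytic dependence on this
distance gives $\bG=G_0+\kappa G_1+O(|b|+|\kappa|^2)$. The lower bound on
$\rho$ forces $|b|\le C\alpha^2$, so we may assume $b/\alpha^2\to b_0$. On
$|\kappa|\ge T\alpha$, for large $T$, we have $r^2\rho\le CT^{-2}+o(1)$. By
(\ref{basic}), on that set
$$
\|m\|_{L^\infty}+r^{-1}\|m\|_{L^1}\le CT^{-2}+o(1).
$$
The first entry of $G_0$ has range $\C p$. So a subsequence of
$u(\alpha\xi)$ converges to $\hat A(\xi)p\ne0$, in $L^1$ and locally
uniformly in $|\im\xi|<1$. With $\int|p|^2=1$, the limit satisfies
$$
-A''+b_0A=-\frac{2\sigma}{\lambda''}\left(\int|p|^4\right)|A|^2A,
\qquad A(\pm\infty)=0 .
$$
Hence $b_0>0$ and $\sigma\lambda''<0$, and $A$ is the $\sech$ soliton up to
translation and phase. Holomorphy of $\hat A$ gives $b_0\ge1$. We put
$a=\sqrt b$. This proves (\ref{Rloc}) and the first part of (\ref{small}).
The number $\int f_1|f_0|^2\bar f_0$ is real, because $l(F_1)=0$. So a
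further rotation by $o(1)$ and translation by $o(1/a)$ give the second part.
\end{proof}

We next turn (\ref{small}) into an exponentially accurate estimate. The
weights
$$
w_j(\kappa)=(2a+|\kappa|)^je^{-\tau|\kappa|}
$$
satisfy $w_i*w_j\le Cw_{i+j+1}$, and $w_2$ decreases in $|\kappa|$. For
$K\ge0$ put $w^K=\max(w_2,w_2(K))$ and $|h|_K=\sup_\R\|h\|/w^K$.

\begin{lemma}
\label{lem-low} There is a fixed $K_0>0$ such that $|\mu|_{K_0}\le C$.
\end{lemma}

\begin{proof}
Let $T_0h=(\kappa^2+a^2)^{-1}\mathcal A(\hat S*\hat S*h)$. This operator is
bounded in $|\cdot|_K$, uniformly in $a$ and $K$. We first show that, under
the normalization in (\ref{small}),
\begin{equation}
\label{lin} |h|_K\le C|h-T_0h|_K\qquad\mbox{uniformly in $a$ and $K$.}
\end{equation}
By scaling take $a=1$. Put $\phi=h-T_0h$ and
$T_0h=(\chi f_0,\chi^\sharp\bar f_0)$. Then $(1-T_0)T_0h=T_0\phi$, and $T_0$
acts on the scalar $\chi$ by
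$$
T_0\chi=\frac2{\kappa^2+1}\,\hat S*\hat S*(2\chi+\chi^\sharp).
$$
This real-linear operator is compact on $C_0(\R)$. Its fixed points are
transforms of decaying solutions of $-v''+v=2S^2(2v+\bar v)$. So they are
the real combinations of $i\hat S$ and $i\kappa\hat S$, and they are
determined by their imaginary parts at $0$ and $1$. By (\ref{small}),
$|\im\chi|\le C\|\phi\|_{L^\infty}$ at these two points. The Fredholm
alternative gives $\|\chi\|_{L^\infty}\le C|\phi|_K$.

Since $\int_0^\kappa(\kappa-s)s^2ds=\kappa^4/12$, formula (\ref{sech}) gives
$\hat S*\hat S*w^K\le(\frac1{12}+o(1))\kappa^2w^K$ as $|\kappa|\to\infty$,
uniformly in $K$. Thus
$|T_0\chi|_K\le\frac34|\chi|_K+C\|\chi\|_{L^\infty}$, and (\ref{lin})
follows.

Let $\kappa_0$ and $\eta_0$ be small constants, and put
$\Gamma=\Gamma(K)=|\mu|_K$. Suppose that $K\le\kappa_0/2$ and
\begin{equation}
\label{boot} (2a+K)^2\Gamma(K)\le\eta_0 .
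\end{equation}
Split $\mu=\mu^<+\mu^>$ at $|\kappa|=K$. Then
$\mu^<\le\min(\Gamma w_2,\eta_0w_0)$ and $\mu^>\le\Gamma w_2(K)$. The
estimates below hold on the discs $|z-\kappa|\le r$.

First let $|\kappa|\le\kappa_0$, so that $\|\bR\|\le C(2a+|\kappa|)^{-2}$.
Put $U_a=\hat S(F_0+\kappa F_1)$. By (\ref{sech}) and symmetry of the
convolution,
$$
\bN(U_a)=\tfrac12(\kappa^2+a^2)\hat S
\left(B(F_0)+\tfrac13\kappa B'(F_0)F_1\right)+O(w_4).
$$
So (\ref{F01}) and (\ref{Rloc}) give $\bR\bN(U_a)=U_a+O(w_2)$. Next,
$$
\|\bN(U)-\bN(U_a)-B'(F_0)(\hat S*\hat S*h)\|
\le C\,\mu*(\mu+w_1)*(\mu+w_0+w_1).
$$
The terms containing $\mu^>$ are $o(a^2)\Gamma w_2(K)$, by (\ref{small}).
The others are at most $C\Gamma(\eta_0w_4+w_5)$. Replacing $\bG$ by $G_0$,
we obtain
\begin{equation}
\label{heq} \|h-T_0h\|\le C\left(1+(\eta_0+\kappa_0+o(1))\Gamma\right)w^K ,
\end{equation}
with $C$ independent of $\eta_0$ and $\kappa_0$.

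For $|\kappa|\ge\kappa_0$ use (\ref{basic}), with $\rho=o(a^{-2})$. Since
$m\le C(w_0+w_1)+\mu^>$,
$$
m*m*m\le C(w_2+w_5)+Ca^2\Gamma w_2(K).
$$
On this set each $w_j$ is exponentially smaller than $w_2(K)$. So both $h$
and $T_0h$ are $o(1)(1+\Gamma)w^K$, and (\ref{heq}) holds here too.

On the discs $\|T_0h\|\le C|h|_Kw^K$, because the complex shift can be
placed on $\hat S$. Therefore (\ref{lin}) and (\ref{heq}) give
$\Gamma\le C+C(\eta_0+\kappa_0+o(1))\Gamma$. We fix $\eta_0$ and $\kappa_0$
so that (\ref{boot}) implies $\Gamma\le C_1$. Then we choose
$K_0\le\kappa_0/2$ with $C_1K_0^2<\eta_0/2$. The left side of (\ref{boot})
is continuous in $K$ and is $o(1)$ at $K=0$. So (\ref{boot}) holds up to
$K=K_0$.
\end{proof}

The function $\mathcal F=e^{\tau\kappa}U$ also satisfies
$\mathcal F=\bR\bN(\mathcal F)$. Put
$$
M_0(\kappa)=e^{\tau\kappa}m(\kappa),\qquad
M_1(\kappa)=\max_{|z-\kappa|\le r/2}\|\mathcal F'(z)\| .
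$$
Cauchy's estimate gives $M_1\le CM_0/a$. The next lemma carries the bounds
through the resonances.

\begin{lemma}
\label{lem-poles} For every $K>0$ there is $C_K$ such that
\begin{equation}
\label{PK} m\le C_Ke^{-\tau\min(|\kappa|,K)}\ \mbox{ on }\R,\qquad
M_1\le C_K\left(1+a^{-1}e^{-2\tau|\kappa|}\right)\ \mbox{ on }[-K,K].
\end{equation}
\end{lemma}

\begin{proof}
For $\kappa\le0$ the second bound follows from the first.

{\em Step 1: $K\le K_0/2$.} The first bound follows from Lemma
\ref{lem-low}. Write $\mathcal F=\vartheta F_0+H$, with
$\vartheta=e^{\tau\kappa}\hat S=(1+e^{-2\tau\kappa})^{-1}$. Then
$H=O(e^{\tau\kappa}w_1)$ for $|\kappa|\le K_0$, and
$$
H=\tfrac12\vartheta(\bG-G_0)B(F_0)
+\bR\left[\bN(\mathcal F)-\bN(\vartheta F_0)\right].
$$
Differentiate this identity for $0\le\kappa\le K_0/2$. Integration variables
outside $[-K_0,K_0]$ contribute exponentially small terms. The first term
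has a bounded derivative. The bracket is $O((a+\kappa)^3)$, while
$\bR'=O((a+\kappa)^{-3})$. In the terms of the bracket that contain
$\vartheta$, put the derivative on $\vartheta$. Since
$|\vartheta'|\le Ca^{-1}e^{-2\tau|\kappa|}$, the result is
$O((a+\kappa)^2)$.

The derivative of the remaining cubic term is bounded by
$CH_1*(e^{\tau\kappa}w_3)$, where $H_1$ is the maximum of $\|H'\|$ on discs
of radius $r/2$. Outside $[0,\kappa]$ we bound $H_1$ by Cauchy's estimate,
which contributes $O(a(a+\kappa)^3)$. Altogether
$H_1(\kappa)\le C+C\int_0^\kappa H_1$, and Gronwall's inequality gives
$H_1\le C$.

{\em Step 2: induction.} Fix $\bar K$. Since $q_0$ is regular, each entry of
$\bR$ has only simple real poles near $[K_0/4,\bar K+1]$, and they converge
to poles of $\bR_{q_0}$. Let $\delta$ be small. We go from a point of
$[K_0/4,K_0/2]$ to a point beyond $\bar K$ in steps of length at most
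$\delta$, with end points at distance at least $\delta/4$ from the limiting
poles. Assume (\ref{PK}) at an end point $K$, and let $K'$ be the next one.
Below, $C$ is independent of $K$ and $\delta$, while $C_K$ may depend on
both. Put
$$
\nu=M_0+\delta M_1,\qquad
Y=\sup_{K\le\kappa\le K'}\nu+e^{\tau K'}\sup_{\kappa\ge K'}m<\infty .
$$
Placing the derivatives on different factors gives
\begin{equation}
\label{Nj} \delta^j\|\partial_z^j\bN(\mathcal F)(z)\|\le C(\nu*\nu*M_0)(\kappa),
\qquad |z-\kappa|\le r,\quad j=0,1,2 .
\end{equation}
Call an integration variable $s$ {\em low} if $|s|\le K$, {\em middle} if
$K<|s|\le K'$, and {\em far} otherwise. The terms with a far variable
contribute at most $Ca^2Ye^{-\tau K'}$ to $m*m*m$, by Lemma \ref{lem-L1}.
Since $\nu\le C\delta M_0/a$, they contribute at most $C\delta^2Y$ to
$\nu*\nu*M_0$ for $\kappa\le K'$.

For $K\le\kappa\le K'+\delta/8$, the other terms contribute at most
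$C_K+C\delta^2Y$ to $\nu*\nu*M_0$. There are three cases.
\begin{itemize}
\item Three low variables give $C_K$, since $\nu$ is bounded in $L^1(-K,K)$
and $M_0$ in $L^\infty(-K,K)$.
\item Two or more middle variables give $C_Ka^{-2}e^{\tau(\kappa-2K)}=o(1)$.
A negative middle variable with two low ones also gives $o(1)$.
\item With one positive middle variable, the two low ones satisfy
$|s_2+s_3|\le2\delta$. If one of them is below $-\delta$, the contribution
is $o(1)Y$. Otherwise both lie in $[-3\delta,3\delta]$. On that interval
Step 1 gives $M_0\le C$ and $\|\nu\|_{L^1}\le C\delta$. The contribution is
then at most $C\delta^2Y$.
\end{itemize}
For $\kappa\ge K'+\delta/8$, the terms without a far variable contribute to
$e^{\tau K'}m*m*m$ at most $1+Y$ times an exponentially small factor.

We now bound $Y$. Within $\delta/8$ of one of its limiting poles in
$[K,K']$, a component of $\mathcal F$ has the form
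$\mathcal Q(z)\bN(\mathcal F)(z)/(z-\kappa_j)$, with $\mathcal Q$
holomorphic and bounded on a fixed disc. The numerator vanishes at
$\kappa_j$, because the solution is localized. So the component and its
derivative are bounded by the $C^1$ and $C^2$ norms of $\bN(\mathcal F)$,
respectively. Elsewhere on $[K,K'+\delta/8]$ the corresponding entry of
$\bR$ is $O(\delta^{-1})$, with derivative $O(\delta^{-2})$. Beyond
$K'+\delta/8$ we use (\ref{basic}) with $\rho=o(a^{-2})$. With (\ref{Nj}),
these bounds give
$$
Y\le C\delta^{-1}(C_K+C\delta^2Y)+o(1)(1+Y).
$$
If $\delta$ was chosen small, $Y$ is bounded. This is (\ref{PK}) for $K'$.
\end{proof}

\begin{proof1}{\em of Theorem \ref{thm-main}.}
Suppose the first statement fails. Then there is a sequence as above, with
$\ell_0$ tangent at $q_0=q(c_0)$. Suppose the second fails. We normalize
$k=0$ and $0\le\omega<c$, and extract a convergent sequence. By Lemmas
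\ref{lem-conc} and \ref{lem-range}(ii), $\ell_0$ is tangent at a point $q_0$
of a branch, with $c_0<c_\sharp$. In both cases $q_0$ is not radiationless,
because $c_0\notin\mathcal C$.

By Lemma \ref{lem-poles}, the functions $\mathcal F$ are uniformly bounded
on bounded sets and tend to zero for $\kappa<0$. They are equicontinuous on
compact subsets of $(0,\infty)$. Away from the poles their values lie in
compact subsets of $X^2$, since the resolvent is compact. So a subsequence
converges to a function $F$ that is bounded on bounded sets. In
$\bN(\mathcal F)(\kappa)$, variables outside $[-K,K]$ contribute
$O(e^{\tau(\kappa-K)})$. Taking $K>\kappa$, dominated convergence gives
$\bN(\mathcal F)\to\bN_\star(F)$. Hence $F$ solves (\ref{inner}) for $q_0$.
It satisfies (\ref{germ}) by Lemma \ref{lem-low}. Thus $q_0$ is
radiationless, a contradiction.
\end{proof1}

\section{Gap solitons of the coupled-mode system}

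We show that infinitely many localized solutions would lie on an analytic
curve of localized solutions that reaches the end of the gap, where Theorem
\ref{thm-main} applies. In this section $o(1)$ refers to $\epsilon\to0$,
uniformly in $c\in I$ and $\Omega$. We multiply $\psi$ by $\epsilon^{1/2}$
and divide $R$ by $\epsilon$, which preserves the equation $u=RN(u)$. We
write $d(\kappa)$ for $d$ along the line.

At $\epsilon=\kappa=0$, the function $d$ has a double zero and $\mathcal G$
vanishes. Degenerate perturbation theory on the span of $1$ and $e^{-inx}$
shows that, near $\kappa=0$, $d$ is a non-vanishing factor times
$(\kappa-\kappa_1)^2+b$, where
$$
\frac{\kappa_1}\epsilon=\frac{c\,\Omega}{n^2-c^2}+O(\epsilon),\qquad
\frac b{\epsilon^2}=\beta^2+O(\epsilon),\qquad
\beta^2=\frac{n^2(\Omega_0^2-\Omega^2)}{(n^2-c^2)^2}.
$$
The remainders are analytic in $\Omega$. Let
$\Omega_e=-\sigma\Omega_0+O(\epsilon)$ be the zero of $b$ near
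$-\sigma\Omega_0$. Let $J$ be the open interval between $\Omega_e$ and
$\sigma(\Omega_0-\gamma/2)$; we may assume $\gamma\le\Omega_0$. On $J$ put
$$
a=\sqrt b,\qquad r=\theta\epsilon|\Omega-\Omega_e|^{1/2}.
$$
We fix $\theta$ so small that $6r\le\min(a,\gamma\epsilon)$. Then $r$ is
comparable to $a$.

\begin{lemma}
\label{lem-cme-res} In a fixed strip about $\R$, and with $D$ as in Lemma
\ref{lem-rho},
\begin{equation}
\label{Rcme} \|R(\kappa)\|\le C\langle\kappa\rangle^{-1/2}
\left(\epsilon^{-1}D^{-1}+D^{-2}\right).
\end{equation}
The zeros of $d$ with $r\le|\im\kappa|\le4r$ are simple and satisfy
$|\partial_\Omega\kappa|=o(|\partial_\Omega r|)$. In particular, no zero
enters the strip $|\im\kappa|<3r$ as $\Omega$ moves toward $\Omega_e$.
\end{lemma}

\begin{proof}
Near $0$ we have $\mathcal G=O(\epsilon+|\kappa|)$, which gives
(\ref{Rcme}). At $\epsilon=0$, another multiple real zero would be a
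crossing of two free parabolas or a tangency to one. A crossing forces $c$
to be rational. A tangency forces $(n^2+c^2)/(2c)\in\Z$. So on bounded sets
the other zeros near $\R$ are real and simple, and (\ref{Rcme}) holds there.
Large negative $\kappa$ are treated as in Lemma \ref{lem-rho}.

For large positive $\kappa$, let $(k,\lambda)$ be the running point of the
line. Since $W$ has zero mean,
$\Delta=2\cos2\pi\sqrt\lambda+O(\epsilon^2)$. Also
$\sqrt\lambda\,s=\sin\sqrt\lambda(x-x')+O(\epsilon)$. By (\ref{green}),
$$
\|\mathcal G\|+|\Delta'|\le C|\lambda|^{-1/2}
\left(|\sin2\pi k|+|\sin2\pi\sqrt\lambda|+|d|+\epsilon\right).
$$
We have $\sin^22\pi\sqrt\lambda=\sin^22\pi k+O(|d|+\epsilon^2)$ and
$4\pi\sin2\pi k=-d'-c\Delta'$. For large $\lambda$ it follows that
$$
\|\mathcal G\|+|\Delta'|\le C|\lambda|^{-1/2}
\left(|d'|+|d|^{1/2}+\epsilon\right).
$$
As in Lemma \ref{lem-rho}, $d$ is locally a real polynomial of degree at
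most two times a factor bounded above and below. So $|d|\ge D^2/C$ and
$|d'/d|\le C/D$, which gives (\ref{Rcme}). At a zero with
$r\le|\im\kappa|\le4r$ we have $|d'|\ge r/C$, and $\lambda\to\infty$ as
$\epsilon\to0$. Hence
$|\partial_\Omega\kappa|=\epsilon|\Delta'/d'|=o(\epsilon^2/r)$, whereas
$|\partial_\Omega r|=\theta^2\epsilon^2/(2r)$.
\end{proof}

Choose closed discs $D_j$, $j\in\Z$, with centers $jr$ and radii in
$[2r,5r/2]$, whose boundaries are at distance at least $r/C$ from the zeros
of $d$. For functions on these circles put
$$
\|u\|_*=\sum_j\max_{\partial D_j}\|u\| .
$$
Let $\mathcal Y$ be the Banach space of continuous functions on
$\bigcup D_j$ that are holomorphic in the interior and have finite norm.
Then $N$ is a cubic polynomial map of norm $O(r^2)$ on $\mathcal Y$. By
(\ref{Rcme}), $r^2R$ is bounded on the circles. It is $O(T^{-1/2})+o(1)$
outside the {\em windows} of radius $Tr$ about the zeros of modulus at most
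$T$.

With $\Omega=-\sigma\Omega_0\cos\varphi$, the components of the soliton of
(\ref{cme}) are constant multiples of
$\sin\varphi\sech(\beta Y\pm i\varphi/2)$, times
$e^{ic\Omega Y/(n^2-c^2)}$, times a phase whose derivative is proportional
to $|A_+|^2$ \cite{AW}. Therefore
$$
Z_\Omega(\xi)=\hat\psi_0\left(\frac{c\,\Omega}{n^2-c^2}+\beta\xi\right)
$$
is holomorphic and rapidly decreasing in $|\im\xi|<1$. It depends
continuously on $\varphi\in[0,\pi)$, and at $\varphi=0$ it is the transform
of a $\sech$ soliton. Our approximate solution is
$u_\Omega(\kappa)=Z_{\Omega'}((\kappa-\kappa_1)/a)$, where
$\Omega'=\Omega-\Omega_e-\sigma\Omega_0$.

\begin{lemma}
\label{lem-cme-lin} Uniformly on $J$ we have
$\|u_\Omega-RN(u_\Omega)\|_*=o(1)$. For small $\epsilon$,
\begin{equation}
\label{coercive} \|h\|_*\le C\|h-RN'(u_\Omega)h\|_*
\end{equation}
for all $h\in\mathcal Y$ orthogonal to $iu_\Omega$ and $i\kappa u_\Omega$ in
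the real inner product of $L^2(\R;L^2_x)$.
\end{lemma}

\begin{proof}
The operator $\mathcal G/\epsilon$ is holomorphic in
$(\epsilon,\Omega,\kappa/\epsilon)$. So $a^2R(\kappa_1+a\xi)$ converges,
locally uniformly in $\xi$ and uniformly on $J$, to a kernel
$(Q_0+\beta\xi Q_1)/(1+\xi^2)$ of finite rank. For $\beta>0$ the limiting
equation is (\ref{cme}) in the variable $\xi$. For $\beta=0$, $Q_0$ has rank
one and the equation is that of the $\sech$ soliton. In both cases
$Z_\Omega$ solves it. Its rapid decay and the bound on $r^2R$ give the first
claim.

Suppose (\ref{coercive}) fails along a sequence with $\epsilon\to0$ and
$\|h\|_*=1$. For large $T$, a fixed part of the norm lies in the windows.
Rescale by $a$ around the center of a suitable one. The equation gives a
non-zero limit that is holomorphic near $\R$ and integrable.

If the center is $\kappa_1$, this limit is the transform of a decaying
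solution of the linearized limiting equation. That equation is a real ODE of
dimension four with a two-dimensional stable space at infinity. Its decaying
solutions are therefore spanned by the two symmetry modes. Orthogonality
excludes them.

Suppose the center is a simple real zero $\kappa_2$. The linearization
couples this window only to the one at $2\kappa_1-\kappa_2$. In each of the
two, $a^2R$ tends either to zero or to a rank-one operator divided by
$\xi-\xi_0$, with $\xi_0$ real. After removing the factors $e^{i\xi_0Y}$,
the inverse transforms of the limits solve a homogeneous first-order linear
system with integrable coefficients. They tend to zero at infinity, so they
vanish. This is again a contradiction.
\end{proof}

The equation $u=RN(u)$ on $\mathcal Y$ is overdetermined. We use the
following substitute for the implicit function theorem.

\begin{lemma}
\label{lem-analytic} Let $\Phi(u,t)$, $t\in\R$, be a real-analytic map
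between Banach spaces. Suppose $\Phi(0,0)=0$ and
$\mathcal L=\partial_u\Phi(0,0)$ is bounded below. If $\Phi$ has zeros
$(u_j,t_j)\to(0,0)$ with $t_j\ne0$, then its zeros near $(0,0)$ form an
analytic graph over a neighborhood of $t=0$.
\end{lemma}

\begin{proof}
Near the origin, $\|u-u'\|\le C\|\Phi(u,t)-\Phi(u',t)\|$. Suppose a
polynomial $P$ with $P(0)=0$ satisfies $\Phi(P(t),t)=t^p\phi_p+O(t^{p+1})$.
Then $u_j-P(t_j)=O(t_j^p)$ and $\mathcal L(u_j-P(t_j))/t_j^p\to-\phi_p$.
The range of $\mathcal L$ is closed, so $\phi_p=-\mathcal Lv_p$ with
$\|v_p\|\le C\|\phi_p\|$. Adding $t^pv_p$ to $P$ and repeating, we obtain a
formal solution. It converges by the method of majorants. Uniqueness follows
from the first inequality.
\end{proof}

\begin{proof1}{\em of Theorem \ref{thm-cme}.}
Fix a small $\eta_1>0$. Call $\Omega\in J$ {\em good} if (\ref{outer}) has a
solution that is holomorphic in $|\im\kappa|<3r$ and satisfies
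$\|u-u_\Omega\|_*\le\eta_1$.

We make two observations. First, a different choice of discs, or a small
change of $r$, changes $\|u-u_\Omega\|_*$ for a solution by at most a fixed
factor plus $o(1)$. This is because the equation bounds $u-u_\Omega$ on the
circles by its values on discs of radius $r$. Second, a solution within
$C\eta_1$ of $u_\Omega$ can be translated and rotated so that
$h=u-u_\Omega$ satisfies the orthogonality conditions. Then Lemma
\ref{lem-cme-lin} gives $\|h\|_*\le o(1)+C\|h\|_*^2$, so $\|h\|_*=o(1)$.

Consider a solution satisfying (\ref{close}), with
$|\Omega|\le\Omega_0-\gamma$. Its transform is holomorphic in
$|\im\kappa|<5r$, and $r$ is comparable to $\epsilon$. So (\ref{Rcme})
implies (\ref{rho}), and Lemma \ref{lem-L1} applies. By the equation, the
part of $\|u-u_\Omega\|_*$ outside the windows is $O(T^{-1/2})+o(1)$. By
(\ref{close}), the part inside is at most $C_T\eta+o(1)$. Choosing $T$ and
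then $\eta$, we see that $\Omega$ is good.

Suppose there are infinitely many such values. Let $\Omega_j\to\bar\Omega$
be distinct ones. Freeze the discs and the orthogonality conditions at
$\bar\Omega$, and let $\Phi(u,\Omega)$ be the restriction of $u-RN(u)$ to
the circles. It is analytic in $\Omega$ by a Neumann series, since $R$ is
bounded on the circles. After normalization, (\ref{coercive}) shows that the
solutions $u_j$ form a Cauchy sequence, and that $\partial_u\Phi$ is bounded
below at the limit. Lemma \ref{lem-analytic} gives an analytic family of
solutions in $\mathcal Y$ for $\Omega$ near $\bar\Omega$.

These solutions are holomorphic for $|\im\kappa|<3r/2$. Through $u=RN(u)$
they are meromorphic for $|\im\kappa|<4r$. Let $\Omega$ be near $\bar\Omega$
on the side of $\Omega_e$, and consider a zero of $d$ with
$r\le|\im\kappa|<3r$. By Lemma \ref{lem-cme-res} it moves analytically, and
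at each $\Omega_j$ it lies in the strip where $u_j$ is holomorphic. The
residue there is analytic in $\Omega$ and vanishes at the $\Omega_j$. So it
vanishes identically. With the two observations, this shows that
$\bar\Omega$ and all nearby values on the side of $\Omega_e$ are good.

Take the maximal interval of good values that starts at $\bar\Omega$ in that
direction. If it ended inside $J$, the same argument would extend it. One
uses a sequence from within the interval, and the fact that no zero enters
the strip. So the interval reaches $\Omega_e$.

In the original scaling we obtain non-zero traveling solutions with
$|\psi|\le C\epsilon^{-1/2}re^{-r|y|}$, where $r\to0$ and $\epsilon$ is
fixed. Their lines converge to the tangent of slope $c$ at a point of the
branch of an edge of the $n$-th gap. By Lemma \ref{lem-range}(iii),
$c<c_\sharp$. Theorem \ref{thm-main} forces $c$ to lie in the countable set
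$\mathcal C$ of the potential $\epsilon W$.
\end{proof1}

\section{Discussion}

The non-constancy of $V$ entered at one point only. It opens a gap, and a
bounded component of the spectrum contains a zero-dispersion point. There
radiation follows from positivity. Analytic continuation then carries it to
every band edge, without any evaluation of a Stokes constant.

Three questions remain open. The first is whether condition (\ref{T}) can be
removed. It was used only to obtain transversality in Lemma
\ref{lem-branch}, and we have no result for carriers beyond $c_\sharp$. The
second is whether radiationless carriers occur for some potentials. The
sliding velocities found numerically for saturable lattices \cite{OB}
suggest that an exceptional set of speeds may be necessary. The third is the
question raised in \cite{PS} of continuing the pulses with oscillatory tails
to bounded solutions on the whole line. The results above show that, in the
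stated ranges, the tails cannot be removed. They do not decide whether the
tails stay bounded.

\begin{thebibliography}{99}

\bibitem{AW} A.B. Aceves and S. Wabnitz, Self-induced transparency solitons
in nonlinear refractive periodic media, Phys. Lett. A {\bf 141} (1989),
37--42.

\bibitem{AY} T.R. Akylas and T.-S. Yang, On short-scale oscillatory tails of
long-wave disturbances, Stud. Appl. Math. {\bf 94} (1995), 1--20.

\bibitem{Borg} G. Borg, Eine Umkehrung der Sturm--Liouvilleschen
Eigenwertaufgabe, Acta Math. {\bf 78} (1946), 1--96.

\bibitem{BSTU} K. Busch, G. Schneider, L. Tkeshelashvili and H. Uecker,
Justification of the nonlinear Schr\"odinger equation in spatially periodic
media, Z. Angew. Math. Phys. {\bf 57} (2006), 905--939.

\bibitem{DPS} T. Dohnal, D.E. Pelinovsky and G. Schneider, Traveling
modulating pulse solutions with small tails for a nonlinear wave equation in
periodic media, arXiv:2304.06214.

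\bibitem{GGSZ} O.M.L. Gomide, M. Guardia, T.M. Seara and C. Zeng, On small
breathers of nonlinear Klein--Gordon equations via exponentially small
homoclinic splitting, arXiv:2107.14566.

\bibitem{GWH} R.H. Goodman, M.I. Weinstein and P.J. Holmes, Nonlinear
propagation of light in one-dimensional periodic structures, J. Nonlinear
Sci. {\bf 11} (2001), 123--168.

\bibitem{HAY} G. Hwang, T.R. Akylas and J. Yang, Gap solitons and their
linear stability in one-dimensional periodic media, Physica D {\bf 240}
(2011), 1055--1068.

\bibitem{JM} R. Johnson and J. Moser, The rotation number for almost
periodic potentials, Comm. Math. Phys. {\bf 84} (1982), 403--438.

\bibitem{Kato} T. Kato, {\em Perturbation Theory for Linear Operators},
Springer, 1966.

\bibitem{Kor} E.L. Korotyaev, Some properties of the quasimomentum of the
one-dimensional Hill operator, J. Soviet Math. {\bf 62} (1992), 3081--3087.

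\bibitem{LPS} S. Le Coz, D.E. Pelinovsky and G. Schneider, Traveling waves
in periodic metric graphs via spatial dynamics, arXiv:2505.03268.

\bibitem{MW} W. Magnus and S. Winkler, {\em Hill's Equation}, Interscience,
1966.

\bibitem{OB} O.F. Oxtoby and I.V. Barashenkov, Moving solitons in the
discrete nonlinear Schr\"odinger equation, Phys. Rev. E {\bf 76} (2007),
036603.

\bibitem{Pankov} A. Pankov, Periodic nonlinear Schr\"odinger equation with
application to photonic crystals, Milan J. Math. {\bf 73} (2005), 259--287.

\bibitem{Book} D.E. Pelinovsky, {\em Localization in Periodic Potentials},
Cambridge University Press, 2011.

\bibitem{PS} D. Pelinovsky and G. Schneider, Moving gap solitons in periodic
potentials, Math. Methods Appl. Sci. {\bf 31} (2008), 1739--1760;
arXiv:0704.2123.

\bibitem{SU} G. Schneider and H. Uecker, Nonlinear coupled mode dynamics in
hyperbolic and parabolic periodically structured spatially extended systems,
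Asymptot. Anal. {\bf 28} (2001), 163--180.

\bibitem{SK} H. Segur and M.D. Kruskal, Nonexistence of small-amplitude
breather solutions in $\phi^4$ theory, Phys. Rev. Lett. {\bf 58} (1987),
747--750.

\bibitem{Shabat} B.V. Shabat, {\em Introduction to Complex Analysis, Part
II: Functions of Several Variables}, American Mathematical Society, 1992.

\bibitem{WCL} P.K.A. Wai, H.H. Chen and Y.C. Lee, Radiations by ``solitons''
at the zero group-dispersion wavelength of single-mode optical fibers, Phys.
Rev. A {\bf 41} (1990), 426--439.

\end{thebibliography}

\end{document}
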